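# Inversion of the LMA MSW profile and the density of the solar core

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solar neutrino survival probability is an average over the electron density at production. We solve the problem of inverting this average. For exact three-neutrino mixing, the probability on any energy interval determines the whole distribution of the density. If the probability is known with accuracy $\delta$, the worst-case error of the density is of order $1/\ln(1/\delta)$, and no method can do better. In the limit of third mass dominance we obtain a closed inversion formula and the exact asymptotic resolution. In this limit we also find all degeneracies between the 1-2 parameters and the solar model. Apart from the known scaling there is exactly one: a decrease of $\theta_{12}$ can be compensated by a broadening of the density distribution.

## 1 Introduction

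The solar density and the neutrino energy enter the survival probability together, but "this does not mean that measuring the energy dependence of the survival probability would allow us to invert for the radial density profile". This remark of Zaidel and Beacom [1] rests on the fact that many radii contribute at each energy. It raises the question of how much information the averaging destroys.

The LMA MSW solution [2] and the determination of its parameters are reviewed by Maltoni and Smirnov [3], who take the density from a solar model. They identify the scaling degeneracy between the potential and $\Delta m^2_{21}$. They also note that averaging over the production region reduces the sensitivity to $\theta_{12}$. JUNO has since measured both parameters precisely without the Sun [4], so the energy profile can be used to probe the solar core. Earlier work in this direction includes:

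1. Expansion of the profile in the mean and the variance of the density at production [5].
2. Sensitivity to the density scale height for small mixing [6], and extraction of one effective density for each flux component [7].
3. Fits of the density by data assimilation [8], and fits with three radial bins or an exponential law [9].
4. Fits of the size of the $^8$B production zone [1], recently also by Super-Kamiokande [10], and a Fisher-matrix study of thermal zones [11].

To our knowledge, neither uniqueness of the reconstruction nor its optimal accuracy has been established. We derive both, and complete the list of degeneracies given in [3].

Estimating the distance between distributions from their moments is a known technique [12], and logarithmic rates are familiar in deconvolution [13]. Those results do not apply directly here. The energy window is finite, and individual moments can be invisible in the profile.

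In Sec. 2 the problem is formulated. In Sec. 3 it is solved for three neutrinos. Sec. 4 gives the inversion formula and the degeneracies, and Sec. 5 the exact resolution.

## 2 Energy profile of the effect. The inverse problem

### 2.1 Averaging over the production region

Let $w_j=|U_{ej}|^2$ and $a=2EV_e$, with $V_e=\sqrt2G_Fn_e$. The Hamiltonian multiplied by $2E$ is

$$U\,\mathrm{diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger+a\,|\nu_e\rangle\langle\nu_e| .\tag{1}$$

Denote its eigenvalues by $\lambda_j(a)$. For distinct masses and $w_j>0$, the vector $\nu_e$ is cyclic. Hence for real $a$ the eigenvalues are simple, and

$$p_j(a)\equiv|U^m_{ej}|^2=\lambda_j'(a)>0 .$$

Let $n_{\max}$ be any upper bound on the electron density. Put $n=n_e/n_{\max}$ and $A=2\sqrt2G_Fn_{\max}E$. For a given flux component the daytime survival probability is

$$P(A)=\int_0^1p(An)\,d\mu(n),\qquad p(a)=\sum_jw_jp_j(a),\tag{2}$$

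where $\mu$ is the probability distribution of the density at production. We allow any $\mu$ and treat the adiabatic formula (2) as exact. In the standard Sun the non-adiabatic corrections are $10^{-9}$–$10^{-7}$ [5].

### 2.2 Measure of the error

For distributions $\mu,\tilde\mu$ with cumulative functions $F,\tilde F$, and a continuous weight $h\ge0$, define

$$W_h=\int_0^1h\,|F-\tilde F|\,dn=\sup_{|f'|\le h}\int f\,d(\mu-\tilde\mu).\tag{3}$$

For $h=1$ this is the Wasserstein distance, denoted $W$.

This distance has a direct meaning. Suppose that the density decreases with radius and that the normalized radial distribution of sources $\Gamma(r)$ is known, as assumed in [9]. Then $n(r)$ is the quantile function of $\mu$, and

$$W=\int|n(r)-\tilde n(r)|\,\Gamma(r)\,dr .\tag{4}$$

So $W$ is the mean error of the density profile in the production region. Conversely, if a strictly decreasing $n(r)$ is known, as in [1], then $\mu$ determines $\Gamma(r)$. The two functions cannot both be recovered from (2).

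Below, $C$ and $B$ denote positive constants that may change from line to line. They do not depend on $\delta$ or on the distributions.

## 3 Determination of the density. Three neutrinos

Let $\Delta_3=\min(|\Delta m^2_{31}|,|\Delta m^2_{32}|)$. We assume

$$w_1>w_2>w_3>0,\qquad (w_1-w_2)\,\Delta_3>6\,|\Delta m^2_{21}|.\tag{5}$$

The measured value of $(w_1-w_2)\Delta_3/\Delta m^2_{21}$ is about 12 for both mass orderings.

**Result 1.** *Fix any window $0<A_-\le A\le A_+$ with $A_-<A_+$. Let $\omega(\delta)$ be the supremum of $W$ over pairs of distributions whose profiles differ by at most $\delta$ in this window. There are constants $C_1,C_2>0$ such that, for all small $\delta$,*

$$\frac{C_1}{\ln(1/\delta)}\le\omega(\delta)\le\frac{C_2}{\ln(1/\delta)}.\tag{6}$$

*In particular, the profile in the window determines $\mu$ uniquely.*

The idea is as follows. Write $p(a)=\sum_jt_ja^j$. The Taylor coefficients of $P$ are then $t_j$ times the moments of $\mu$, and a moment is lost when $t_j$ is too small. The level crossings at complex potential prevent this from happening for two consecutive large $j$. The remaining moments suffice to reconstruct $\mu$.

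### 3.1 Level crossings at complex potential

The function $p$ is algebraic. It can be singular only at the zeros $a_k$ of the discriminant

$$D(a)=\prod_{i<j}(\lambda_i-\lambda_j)^2 .$$

The characteristic polynomial of (1) is linear in $a$, so $D$ has degree at most four. Since $D>0$ on the real axis, its zeros form non-real conjugate pairs.

*One pair lies in the disc $|a|<\Delta_3/2$.* Using $\lambda_j'(0)=w_j$, we have

$$-\sum_k\frac1{a_k}=\frac{D'(0)}{D(0)}=2\sum_{i<j}\frac{w_j-w_i}{m_j^2-m_i^2}.$$

By (5), the modulus of the right side exceeds $12/\Delta_3-4/\Delta_3=8/\Delta_3$. This is impossible if all $|a_k|\ge\Delta_3/2$.

*The other pair lies outside this disc.* The eigenvalues of (1) are within $|a|$ of the $m_j^2$. Hence $\lambda_3$ is isolated and analytic in the disc. If all zeros of $D$ were inside, $\lambda_3$ would continue along rays to an entire function of at most linear growth. Then $p_3=\lambda_3'$ would equal $w_3$ identically. This contradicts the fact that $p_3$ tends to 0 or 1 as $a\to+\infty$.

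Next, second-order perturbation theory gives

$$t_1=2\sum_{i<j}w_iw_j\frac{w_j-w_i}{m_j^2-m_i^2}\ne0 .$$

Indeed, the 1-2 term of the sum exceeds $6w_1w_2/\Delta_3$ in modulus, while the other two add up to at most $2w_1w_2/\Delta_3$.

So $p$ is non-constant and bounded on the real axis. An entire algebraic function is a polynomial, and therefore $p$ has a finite radius of convergence. By the above, its circle of convergence carries exactly one conjugate pair of singularities $|a_*|e^{\pm i\psi}$, with $0<\psi<\pi$. Darboux's theorem for algebraic functions [14] then gives, for some real $\alpha$ and $\chi$,

$$t_j=|a_*|^{-j}j^{\alpha}\,[\,C\cos(j\psi+\chi)+o(1)\,].$$

For any real $X$ one has $|\cos X|+|\cos(X+\psi)|\ge\sin\psi$. Consequently, for every $k$ beyond some $k_0$,

$$|t_{\ell_k}|\ge B^{-k}\quad\text{for some }\ell_k\in\{2k-1,2k\}.\tag{7}$$

### 3.2 From the energy window to the moments

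The function $p$ is analytic and bounded in a convex complex neighborhood of $[0,A_+]$. By (2), so is the difference $\Delta P$ of two profiles, uniformly in $\mu$ and $\tilde\mu$. If $|\Delta P|\le\delta$ in the window, the two-constants theorem [15] gives

$$|\Delta P(A)|\le C\delta^\gamma\tag{8}$$

in a fixed small disc around $A=0$, with some $\gamma>0$. Cauchy's inequality and (7) now yield

$$\Big|\int n^{\ell_k}\,d(\mu-\tilde\mu)\Big|\le C\delta^\gamma B^k .\tag{9}$$

### 3.3 From the moments to the density

We use Newman's Müntz–Jackson theorem [16]. Given finitely many distinct positive exponents $\ell_k$, any $f$ with $|f'|\le1$ on $[0,1]$ has an approximation $Q=Q_0+\sum_kQ_kn^{\ell_k}$ with uniform error at most $368\,\epsilon$, where

$$\epsilon=\max_{\mathrm{Re}\,\zeta=1}\Big|\frac1\zeta\prod_k\frac{\zeta-\ell_k}{\zeta+\ell_k}\Big| .$$

Take $k_0\le k\le J$ and $\zeta=1+iy$. Each factor in the product has modulus at most one, and this modulus increases with $\ell_k$ when $\ell_k\ge|\zeta|$.

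Let $k_1$ be the least $k\ge k_0$ with $2k-1\ge|\zeta|$. If $k_1\le J$, the squared modulus of the product is at most

$$\prod_{k=k_1}^J\frac{(2k-1)^2+y^2}{(2k+1)^2+y^2}=\frac{(2k_1-1)^2+y^2}{(2J+1)^2+y^2}\le\frac{C|\zeta|^2}{J^2}.$$

If $k_1>J$, then $|\zeta|>2J-1$. In both cases $\epsilon\le C/J$.

We may set $f(0)=0$. Then $Q$ is bounded on $[0,1]$ and has degree at most $2J$. The Bernstein–Walsh inequality [15] gives $\sum|Q_k|\le CB^J$. From (3) and (9),

$$W\le C/J+C\delta^\gamma B^J ,\qquad B>1.$$

The choice $J=\lfloor\gamma\ln(1/\delta)/(2\ln B)\rfloor$ proves the upper bound in (6).

### 3.4 The lower bound

Take the points $n_i=[1+\cos(\pi i/J)]/2$, $i=0,\dots,J$. Give them weights $2/J$, halved at the two ends. Let $\mu$ consist of the points with even $i$, and $\tilde\mu$ of those with odd $i$.

By the discrete orthogonality of cosines, both are probability distributions, and their moments agree up to order $J-1$. A fixed fraction of $\mu$ lies at a distance of order $1/J$ from the support of $\tilde\mu$. Hence $W\ge C/J$.

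For $0\le A\le A_+$, the functions $n\mapsto p_j(An)$ are analytic and uniformly bounded in a fixed ellipse around $[0,1]$. They are therefore approximated by polynomials of degree $J-1$ with error $C\rho^{-J}$, where $\rho>1$ [17]. So

$$\Big|\int p_j(An)\,d(\mu-\tilde\mu)\Big|\le C\rho^{-J}.\tag{10}$$

Taking $J$ of order $\ln(1/\delta)$ completes the proof of (6).

The discreteness of this example is inessential. One can multiply $n$ by a smoothly distributed factor in $[1-\eta,1]$. This preserves (10) and changes $W$ by at most $2\eta$.

### 3.5 Consequences

1. *The limit applies to every detector, by day and by night.* Any event rate from the given flux component is a non-negative combination of the averaged $p_j$, and these are bounded away from zero. By (10), all rates for our pair differ by a relative amount of at most $C\rho^{-J}$. With $N$ expected events, the Kullback–Leibler divergence between the two Poisson experiments is at most $CN\rho^{-2J}$. It is small for a suitable $J$ of order $\ln N$. So no estimator has a worst-case error below $C/\ln N$.

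2. *The mean density is determined much better.* Since $t_1\ne0$, Eq. (8) gives it with error $C\delta^\gamma$.

3. *Either the flux normalization or $\theta_{12}$ may be left free* in a small interval around its true value. The quantity
$$P(0)=c_{13}^4\big(1-\tfrac12\sin^22\theta_{12}\big)+s_{13}^4$$
does not depend on $\mu$. The argument leading to (8) therefore fixes the free parameter to within $C\delta^\gamma$. Result 1 then applies with $\delta$ replaced by $C\delta^\gamma$, which changes only $C_2$.

## 4 Beyond scaling. The limit of third mass dominance

From now on $\Delta m^2_{31}\to\infty$, $\Delta m^2_{21}>0$, $0<\theta_{12}<\pi/4$, and $\theta_{13}$ is fixed. Put

$$\varphi=2\theta_{12},\qquad c=\cos\varphi,\qquad b=\tfrac12c_{13}^4c,\qquad v=2c_{13}^2V_e/\Delta m^2_{21}.$$

The profile is [3]

$$P(E)=s_{13}^4+\tfrac12c_{13}^4+b\,\langle K(Ev)\rangle,\qquad K(x)=\frac{c-x}{R},\quad R=\sqrt{1-2cx+x^2}.\tag{11}$$

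Here $K=\cos2\theta_{12}^m$, and the brackets denote the average over production. Only the distribution of $v$ enters, which is the scaling property of [3]. In this section we allow any distribution on $[0,\infty]$, with $K(\infty)=-1$.

### 4.1 Equation for the profile

Differentiation gives $\partial_xK=-(1-c^2)/R^3$ and $\partial_cK=(1-cx)/R^3$. It follows that

$$\partial_x(x^2\partial_xK)+(1-c^2)\,\partial_c^2K=0,\tag{12}$$

since the two terms equal $\mp(1-c^2)\,x(2-cx-x^2)/R^5$.

This is the classical equation for the Stokes stream function of an axially symmetric field. It is linear and invariant under rescaling of $x$. Hence it survives the averaging in any solar model.

Introduce $z=\cos^2\theta_{12}=(1+c)/2$ and the slope of the transition,

$$q_z(u)=-\frac{d}{du}K(e^u),\qquad \hat q_z(\tau)=\int q_z(u)\,e^{i\tau u}du .$$

We consider these functions for all $0<z<1$. Equation (12) becomes

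$$z(1-z)\,\partial_z^2\hat q_z=(\tau^2+i\tau)\,\hat q_z .\tag{13}$$

As $z\to0$, we have $q_z/z\to4e^u/(1+e^u)^3$, whose transform is a Beta integral. This selects the solution

$$\hat q_z(\tau)=2z\,\Gamma(1+i\tau)\,\Gamma(2-i\tau)\;{}_2F_1(i\tau,1-i\tau;2;z).\tag{14}$$

The singularities of $q_z$ nearest to the real axis are at $u=\pm i\varphi$ and have exponent $-3/2$. Deforming the contour gives, for any $\varphi_-<\varphi$,

$$|\hat q_z(\tau)|\sim C|\tau|^{1/2}e^{-\varphi|\tau|}\quad(|\tau|\to\infty),\qquad|\partial_\tau\hat q_z|\le Ce^{-\varphi_-|\tau|}.\tag{15}$$

Equation (13) also relates different mixing angles. Let $Z_t$ be the Wright–Fisher diffusion with generator $z(1-z)\partial_z^2$, started at $z<z'<1$. Let $S$ be its exit time from $(0,z')$, which is almost surely finite.

By (13) and Itô's formula, $e^{-(\tau^2+i\tau)t}\hat q_{Z_t}(\tau)$ is a bounded martingale up to time $S$. Since $\hat q_0=0$, stopping it gives

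$$\hat q_z(\tau)=\hat q_{z'}(\tau)\;\mathbb E\big[e^{-(\tau^2+i\tau)S};\,Z_S=z'\big].\tag{16}$$

At $\tau=0$ this shows that the event $Z_S=z'$ has probability $z/z'$.

### 4.2 Inversion formula

The function $\hat q_{z'}$ has no real zeros. Otherwise (16) would make $\hat q_z(\tau)$ vanish for all $z<z'$, contrary to (14) at small $z$.

By (11), $dP/d\ln E=-b\,\langle q_z(\ln E+\ln v)\rangle$. Therefore

$$\int_{0<v<\infty}v^{-i\tau}d\mu(v)=-\frac1{b\,\hat q_z(\tau)}\int_0^\infty E^{i\tau}\,\frac{dP}{dE}\,dE .\tag{17}$$

This is the characteristic function of $-\ln v$, expressed through the profile in closed form.

The value $P(\infty)$ fixes the weight at $v=0$, and normalization fixes the weight at $v=\infty$. Moreover, $P$ is analytic for $|\arg E|<\varphi$. So for given $\theta_{12}$, its values on any interval determine $\mu$.

### 4.3 Degeneracy of the 1-2 mixing and the density

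Let $\theta_{12}'<\theta_{12}$, so that $c'>c$ and $z'>z$. From a distribution $\mu$ of $v$, construct a distribution $\mu'$ as follows.

- With probability $\dfrac{c(1+c)}{c'(1+c')}$, multiply $v$ by $\exp(S-\sqrt{2S}\,\xi)$. Here $\xi$ is an independent standard normal variable, and $S$ is conditioned on $Z_S=z'$.
- With probability $\alpha_0=\dfrac{c'-c}{c'(1+c')}$, set $v=0$.
- With probability $\alpha_\infty=\dfrac{c'^2-c^2}{c'(1+c')}$, set $v=\infty$.

The three probabilities are positive and sum to one.

**Result 2.** *The pairs $(\theta_{12},\mu)$ and $(\theta_{12}',\mu')$ give the same profile (11) at all energies. No other distribution with angle $\theta'_{12}$ reproduces this profile, even on an interval. Thus every degeneracy of (11) is a combination of scaling and this transformation.*

Indeed, the expectation in (16) is the Fourier transform of the distribution of $X=-S+\sqrt{2S}\,\xi$ on the event $Z_S=z'$. Hence

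$$q_z(u)=\mathbb E\,[\,q_{z'}(u-X);\,Z_S=z'\,].$$

It follows that the two sides of

$$c\,K_c(x)=c\;\mathbb E\big[K_{c'}(xe^{-X});\,Z_S=z'\big]+c'\,(\alpha_0c'-\alpha_\infty)\tag{18}$$

have the same derivative in $x$. Both tend to $-c$ as $x\to\infty$, so they are equal. Averaging (18) over $\mu$ gives equality of the profiles. Uniqueness follows from Sec. 4.2.

Result 2 is the exact form of the loss of sensitivity noted in [3]. With the density unrestricted, even a perfect measurement of (11) gives no lower bound on $\theta_{12}$. Since $\alpha_\infty>0$, any upper bound on the density removes the exact degeneracy, in agreement with Sec. 3.5.

## 5 Resolution of the method

We return to distributions of $n$ on $[0,1]$ and write $Ev=xn$ in (11). Let $\omega_h(\delta)$ be the supremum of $W_h$ over pairs whose profiles differ by at most $\delta$ at all energies. Put $\kappa=\pi/\varphi$.

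**Result 3.** *For every continuous weight $h\ge0$,*

$$\lim_{\delta\to0}\ \omega_h(\delta)\ln\frac1\delta=\pi\varphi\,m,\qquad m=\max_{0\le n\le1}h(n)\,n\sqrt{1-n^{\kappa}}.\tag{19}$$

Concentrating $h$ near a given density, we obtain the largest displacement that can go unnoticed there:

$$\frac{\Delta n_e}{n_e}\simeq\frac{2\pi\theta_{12}}{\ln(1/\delta)}\sqrt{1-\Big(\frac{n_e}{n_{\max}}\Big)^{\pi/2\theta_{12}}}.\tag{20}$$

For $h=1$ and $\sin^2\theta_{12}=0.309$ [4], the maximum in (19) is at $n=0.73$, and $\omega\simeq2.04/\ln(1/\delta)$.

The proof uses a variable $\sigma$ in which the resolution is uniform:

$$n(\sigma)=[\cosh(\kappa\sigma/2)]^{-2/\kappa},\qquad|n'(\sigma)|=n\sqrt{1-n^\kappa}.\tag{21}$$

We may assume $m>0$.

### 5.1 The upper bound

*Approximation.* Let $|f'|\le h$ and $f(0)=0$. The function $\Phi(\sigma)=f(n(\sigma))$ is even, and satisfies $|\Phi'|\le m$ and $|\Phi|\le Ce^{-|\sigma|}$. For $T\ge1$ define

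$$G(\sigma)=\frac1{2\pi}\int_{-T}^T\frac{\pi\tau}{2T}\cot\frac{\pi\tau}{2T}\;\hat\Phi(\tau)\,e^{-i\tau\sigma}d\tau .$$

The Favard–Akhiezer–Krein theorem [18] states that $|\Phi-G|\le\pi m/2T$ on the real axis.

The function $G$ is even and entire. Its integrand vanishes at $\tau=\pm T$, so two integrations by parts give

$$|G'(\sigma)|\le\frac{CT^2e^{T|\mathrm{Im}\,\sigma|}}{1+|\sigma|^2}.\tag{22}$$

*Return to the density.* Being even, $G$ is an analytic function of $\cosh(\kappa\sigma/2)$ in the plane cut along $(-\infty,-1]$. Put $\cosh(\kappa\sigma/2)=e^{-\kappa y/2}$, so that $y=\ln n$. Then $g(y)=G(\sigma)$ is analytic for $|\mathrm{Im}\,y|<2\varphi$.

Fix $\varphi_+$ with $\varphi<\varphi_+<2\varphi$. For $\alpha\ge0$ and $\pi/2<\beta<\pi$,

$$\arg\cosh(\alpha+i\beta)=\pi-\arctan[\tanh\alpha\,\tan(\pi-\beta)]\ge\beta .$$

Hence $|\mathrm{Im}\,y|\le\varphi_+$ implies $|\mathrm{Im}\,\sigma|\le\varphi_+$.

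Further, $|d\sigma/dy|=|1-e^{\kappa y}|^{-1/2}$. This is bounded on the lines $\mathrm{Im}\,y=\pm\varphi_+$ and decays exponentially as $\mathrm{Re}\,y\to+\infty$. As $\mathrm{Re}\,y\to-\infty$, we have $|\sigma|=|y|+O(1)$. So (22) gives

$$\int|g'(y\pm i\varphi_+)|\,dy\le CT^2e^{T\varphi_+}.\tag{23}$$

The same estimates show that $g'$ tends to zero uniformly at both ends of the strip. This permits the contour shifts below.

*Expansion in profiles.* Define $r$ by

$$\hat r(\tau)=\frac1{2\cosh(\varphi_+\tau)\,\hat q_z(\tau)}.$$

By (15) and the absence of zeros, $\hat r$ and its derivative decay exponentially. Hence $r$ is integrable.

Let $s$ be the convolution of $r$ with $g'(y+i\varphi_+)+g'(y-i\varphi_+)$. Then $\hat s\,\hat q_z=\widehat{g'}$, that is,

$$g(y)=\text{const}-\int K(e^{y-u})\,s(u)\,du .$$

By dominated convergence this holds also at $y=-\infty$, where $g=0=f(0)$. Therefore

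$$\Big|\int g(\ln n)\,d(\mu-\tilde\mu)\Big|\le\frac\delta b\int|s|\,du .$$

Combining this with (23) and the approximation error, we find

$$W_h\le\frac{\pi m}T+CT^2e^{T\varphi_+}\delta .$$

Choose $T=(1-\epsilon)\ln(1/\delta)/\varphi_+$. Let $\delta\to0$, and then $\epsilon\to0$ and $\varphi_+\to\varphi$. The upper limit in (19) is at most $\pi\varphi m$.

### 5.2 The lower bound

Let $\sigma_*>0$ be a point where $h\,|n'|=m$. Take $\sigma_j=\pi j/T$ for all integers $j$, and let

$$\Lambda(\sigma)=\exp[-(\sigma-\sigma_*)^2/2\eta^2]$$

with $\eta$ fixed. Place the weight $\Lambda(\sigma_j)$ at $n(\sigma_j)$. After normalization, the even $j$ define $\mu$ and the odd $j$ define $\tilde\mu$.

For $|\beta|<\pi/2$ we have $\arg\cosh(\alpha+i\beta)=\arctan(\tanh\alpha\tan\beta)$. So $|\arg n(\sigma)|\le\varphi_-$ in the strip $|\mathrm{Im}\,\sigma|\le\varphi_-<\varphi$. In this strip $K(xn(\sigma))$ is analytic and bounded uniformly in $x>0$.

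Sum the residues of $T\Lambda K/\sin T\sigma$ and move the contour to the edges of the strip. This gives

$$\Big|\sum_j(-1)^j\Lambda(\sigma_j)\,K(xn(\sigma_j))\Big|\le CTe^{-T\varphi_-}.$$

The same bound holds with $K$ replaced by 1. Both normalization sums are of order $T$. Hence the profiles differ by at most $Ce^{-T\varphi_-}$ at all energies.

In (3), take for $f(n)$ the distance from $n$ to the support of $\tilde\mu$, measured with the line element $h\,dn$. The reflection $\sigma\to-\sigma$ preserves the parity of $j$. So the nearest points of $\tilde\mu$ to $n(\sigma_j)$, with $j>0$ even, are $n(\sigma_{j\pm1})$.

Given $\epsilon$, for small enough $\eta$ and large $T$ a fraction $1-\epsilon$ of $\mu$ lies so close to $\sigma_*$ that $f\ge(1-\epsilon)\pi m/T$. Thus

$$W_h\ge(1-\epsilon)^2\,\pi m/T .$$

Choose $T=\ln(C/\delta)/\varphi_-$. Let $\delta\to0$, and then $\epsilon\to0$ and $\varphi_-\to\varphi$. This proves (19).

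### 5.3 Finite accuracy

Equation (19) is asymptotic, so we add a bound with explicit numbers. Take $\sin^2\theta_{12}=0.309$ and $s_{13}^2=0.022$. Then $\varphi=1.179$ and $b=0.183$.

In the sector $|\arg x|\le1$,

$$|R^2|=|x-e^{i\varphi}|\,|x-e^{-i\varphi}|\ge\sin\varphi\,\sin(\varphi-1).$$

Since $K^2=1-\sin^2\varphi/R^2$, it follows that $|K|\le M=2.49$ there.

Suppose that the density varies by at most a factor of two over the production region. The ellipse with foci at the ends of this interval of $\ln n$ and with semi-minor axis 1 has Bernstein parameter $\rho=5.94$. Polynomials of degree $d$ in $\ln n$ therefore approximate $K$ with error at most $2M\rho^{-d}/(\rho-1)$ [17].

If two such distributions share the first $d$ moments of $\ln n$, then at all energies

$$|\Delta P|\le\frac{4bM\rho^{-d}}{\rho-1}<0.37\times5.93^{-d}.\tag{24}$$

For example, an accuracy of $3\times10^{-4}$ cannot distinguish cores that agree in four moments.

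## 6 Conclusion and Outlook

Averaging over the production region does not remove the information on the density distribution from the LMA MSW profile. Any energy interval determines this distribution. If the radial distribution of sources is known and the density decreases outward, it also determines the radial density profile. The reconstruction is only logarithmically stable, and its worst-case error has exactly the order $1/\ln(1/\delta)$. This holds for three neutrinos and either mass ordering.

In the limit of third mass dominance the inversion is explicit, Eq. (17), and the resolution is set by the 1-2 mixing, Eq. (20). In this limit scaling and the transformation of Sec. 4.3 exhaust the degeneracies of the daytime profile.

We have not fitted data. The following questions remain open:

a) The constants in (6) for a realistic $^8$B window. The exact constant (19) is derived for the profile (11) at all energies. For a finite window it remains a lower bound.

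b) The loss due to unfolding of a detector response. Our upper bounds start from the profile itself, while the bound of order $1/\ln N$ holds for any detector.

c) The gain from combining several flux components and helioseismic information.
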